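\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf{w}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
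\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Strict monotonicity of the heaviness threshold]{Strict monotonicity of the heaviness threshold and a universal exponent for nonunimodular percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transitive group of automorphisms assigns relative weights to the vertices of a graph, and Bernoulli percolation has a threshold $p_h$ for the appearance of clusters of infinite weight. Hutchcroft asked whether passing to a subgroup with different weights always increases $p_h$ strictly. Terlov and Tim\'ar gave a quasi-transitive counterexample and posed the question for transitive groups. We answer it affirmatively. The main step is to show that, among all exponential tilts of the susceptibility, only the tilt by the square root of the weight stays finite all the way up to the tiltability threshold $p_t$. Both results extend Hutchcroft's theorem that $p_c<p_t\le p_h$. We also determine a critical exponent for every nonunimodular transitive group: at $p_t$, the weight of the cluster of a vertex exceeds $t$ with probability $t^{-1/2+o(1)}$. No triangle condition or perturbative hypothesis is assumed.
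\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The theory of percolation on transitive graphs, initiated by Benjamini and Schramm \cite{BS96}, divides according to whether the acting group is unimodular. If it is not, the group assigns nonconstant weights to the vertices, and an infinite cluster may have finite total weight. H\"aggstr\"om, Peres, and Schonmann \cite{HPS99} introduced the threshold $p_h$ at which clusters of infinite weight appear, and Tim\'ar \cite{Tim06} described these clusters in terms of the levels of the graph. Hutchcroft \cite{Hut20} proved that $p_c<p_h$ by means of an intermediate threshold $p_t$, below which a tilted susceptibility is finite. Terlov and Tim\'ar \cite{TT25} developed the analogy between $p_h$ and $p_c$, with weighted-amenability in the role of amenability. Among other things, they showed that weighted-nonamenable graphs have no heavy clusters at $p_h$.

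The weights depend on the group, so a single graph may carry many heaviness thresholds. We determine when two nested groups have the same threshold. To do so we must understand percolation at $p_t$, where infinite clusters already exist and the usual diagrammatic bounds are not available.

\subsection{Percolation theory terminology}
Throughout, $G=(V,E)$ is an infinite connected locally finite graph of degree $d$ with a root $o$, and $\Gamma\subseteq\Aut(G)$ is closed and transitive. The \textbf{relative weight function} and the \textbf{height} are
\[
\w_\Gamma^y(x):=\frac{|\Gamma_xy|}{|\Gamma_yx|},\qquad h(x):=\log\w_\Gamma^o(x),
\]
where $\Gamma_x$ is the stabilizer of $x$. The group is \textbf{unimodular} if $h\equiv0$. We put $\w(A):=\sum_{x\in A}e^{h(x)}$ and call $A$ \textbf{heavy} if $\w(A)=\infty$ and \textbf{light} otherwise.

We write $\pr_p$ for the law of Bernoulli$(p)$ bond percolation $\omega$, $C(x)$ for the cluster of $x$, and $\tau_p(x,y):=\pr_p(x\lra y)$. The thresholds for the existence of an infinite cluster, a heavy cluster, and a unique infinite cluster satisfy $p_c\le p_h(G,\Gamma)\le p_u$.

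\subsection{The heaviness threshold and the group}
Hutchcroft \cite[Question 8.6]{Hut20} asked whether, for quasi-transitive groups $\Gamma\subseteq\Gamma'$, one has $p_h(G,\Gamma')<p_h(G,\Gamma)$ exactly when the two weight functions differ. Terlov and Tim\'ar \cite[Section 1.3]{TT25} gave a counterexample in which the weights differ by a bounded factor, and proposed the question for transitive groups. Our first theorem answers it.

\begin{thm}\label{thm:group}
Let $\Gamma\subseteq\Gamma'$ be closed transitive subgroups of $\Aut(G)$. Then
\[
p_h(G,\Gamma')\le p_h(G,\Gamma),
\]
with equality if and only if $\w_\Gamma=\w_{\Gamma'}$.
\end{thm}

When $\Gamma'$ is unimodular, this is the inequality $p_c<p_h$ of \cite{Hut20}.

\begin{ex}
Let $G$ be the Cartesian product of $n$ regular trees of degree at least $3$, and fix an end of each. Let $\Gamma_i$ be the product of the end stabilizers in the first $i$ factors and the full automorphism groups in the others. The group $\Gamma_n$ is amenable, so its heaviness threshold is $p_u$ by \cite[Corollary 6.3]{TT25}. Theorem~\ref{thm:group} gives $n+1$ distinct transitions on the same graph:
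\[
p_c=p_h(G,\Gamma_0)<p_h(G,\Gamma_1)<\dots<p_h(G,\Gamma_n)=p_u .
\]
\end{ex}

\subsection{Tilts and the behavior at $p_t$}
A \textbf{tilt} is a function $\psi:V\to\mathbb R$ with $\psi(\gamma x)=\psi(\gamma o)+\psi(x)$ for all $\gamma\in\Gamma$ and $x\in V$. Equivalently, $\psi(o)=0$ and the increment $\psi(x,y):=\psi(y)-\psi(x)$ is $\Gamma$-invariant. The height $h$ is a tilt, and so is the height of any larger group. Define
\[
\chi_p(\psi):=\sum_{x\in V}\tau_p(o,x)e^{\psi(x)},\qquad p_c(\psi):=\sup\{p:\chi_p(\psi)<\infty\}.
\]
For multiples of $h$ these are the tilted susceptibilities and critical values of \cite{Hut20}. The function $p_c(\psi)$ is maximal at $\psi=h/2$, and $p_t:=p_c(h/2)$ is the \textbf{tiltability threshold}. We have $p_t\le p_h$, since $\sum_{x\in C(o)}e^{h(x)/2}<\infty$ forces $C(o)$ to be light. We show that the maximum is strict.

\begin{thm}\label{thm:tilt}
Suppose that $\Gamma$ is nonunimodular. Then $p_c(\psi)<p_t$ for every tilt $\psi\ne h/2$.
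\end{thm}

The case $\psi=0$ is Hutchcroft's theorem $p_c<p_t$, which is an input to our proof. For the other multiples of $h$, Theorem~\ref{thm:tilt} follows from the value of a critical exponent.

\begin{thm}\label{thm:exp}
Suppose that $\Gamma$ is nonunimodular. There is $C<\infty$ such that for all $t\ge2$,
\[
\pr_{p_t}\Big(\sup_{x\in C(o)}\w(x)\ge t\Big)\le t^{-1/2}
\qquad\text{and}\qquad
\pr_{p_t}\big(\w(C(o))\ge t\big)\le Ct^{-1/2}\log^2t .
\]
Moreover, both probabilities equal $t^{-1/2+o(1)}$ as $t\to\infty$.
\end{thm}

On the $(k+1)$-regular tree with a fixed end, the first inequality is an equality at $t=k^n$. The closest earlier result is due to Hutchcroft and Pan \cite{HP24}. For products of a tree with an infinite amenable Cayley graph, and for the lamplighter on a tree, they proved that $p_t=p_h=p_u$ and that limit sets of clusters at this point have dimension \emph{at most} $1/2$. That bound corresponds to the upper bounds in Theorem~\ref{thm:exp}. The harder half of the theorem is the matching lower bound.

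\subsection{Methods}
The proof of Theorem~\ref{thm:exp} has three parts. The Kozma--Nitzan inequality, proved in 2026, gives the upper bound for the maximal weight. A surgery along short paths shows that the total weight has almost the same tail. Finally, a tilted Aizenman--Barsky inequality \cite{AB87} excludes any faster decay. This last part is modeled on Hutchcroft's analysis of the tilted magnetization in \cite{Hut20}.

For tilts that are not multiples of $h$, we decompose paths into bridges transversal to the height. The decomposition is that of Hammersley and Welsh \cite{HW62}, which was used with tilts in \cite{Hut19,HP24}. We then concatenate near-critical bridges, separating them by long, nearly horizontal ``spacers'' that are open at a fixed smaller parameter. Inserting a connection in order to decouple two pieces is a classical device under the triangle condition \cite{AN84}. Here the spacers are chosen to cost so little that no such condition is needed.

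The Benjamini--Schramm conjecture that $p_c<p_u$ on nonamenable graphs was recently settled in \cite{OAI26}. That work is not used here, although its proof may have points of contact with Section~\ref{sec:tilt}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} lists the results we quote and proves some elementary estimates. Theorem~\ref{thm:exp} is proved in Section~\ref{sec:exp}. Section~\ref{sec:bridges} develops tools for bridges, which we apply in Section~\ref{sec:tilt} to prove Theorem~\ref{thm:tilt} and in Section~\ref{sec:group} to prove Theorem~\ref{thm:group}. Section~\ref{sec:next} contains open questions.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:group} we assume that $\Gamma$ is nonunimodular. Constants $c,C\in(0,\infty)$ may change from line to line. We couple all parameters by independent uniform labels $(U_e)_{e\in E}$, calling $e$ \textbf{$p$-open} if $U_e\le p$.

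\subsection{Quoted results}
We use the Harris and BK inequalities \cite{Gri99} and the Tilted Mass Transport Principle (TMTP) \cite{BLPS99}, which states that for every $\Gamma$-invariant $F:V^2\to[0,\infty]$,
\[
\sum_xF(o,x)=\sum_xF(x,o)e^{h(x)}.
\]
We also need the following four results.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:sharp} On a connected locally finite quasi-transitive graph, the expected size of a cluster is finite for $p<p_c$ \cite{AB87,AV08}.
\item\label{R:timar} In Bernoulli percolation, almost surely every heavy cluster has unbounded height \cite[Lemma 5.2]{Tim06}.
\item\label{R:hut} If $\Gamma$ is nonunimodular, then $p_c<p_t$ \cite{Hut20}.
\item\label{R:KN} For independent bond percolation on a finite graph with arbitrary edge probabilities, vertices $x,b$, and a nonempty vertex set $A$,
\[
\pr(x\lra b)\ge\pr(x\lra A)\min_{a\in A}\pr(a\lra b).
\]
This was conjectured by Kozma and Nitzan \cite{KN24}. See \cite[Theorem 1]{Gou26} and \cite{Bla26} for proofs and for their history.
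\end{enumerate}

The probability that at least one of a given collection of finite paths is open is left-continuous in $p$, being an increasing limit of nondecreasing polynomials. We use this repeatedly.

\subsection{Elementary estimates}

\begin{lem}\label{lem:basic}
Let $\psi$ and $\phi$ be tilts.
\begin{enumerate}
\item\label{b1} The function $\theta\mapsto\chi_p(h/2+\theta\phi)$ is even and convex.
\item\label{b2} We have $p_c(\psi)>0$ and $\chi_{p_c(\psi)}(\psi)=\infty$.
\item\label{b3} If $p\le p_c(\psi)$, then $\tau_p(x,y)\le e^{-|\psi(x,y)|}$ for all $x,y$.
\item\label{b4} For all $x,y$ we have $\sum_z\tau_p(x,z)\tau_p(z,y)\le\chi_p(h/2)^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The TMTP gives $\chi_p(\psi)=\chi_p(h-\psi)$, and convexity is clear. This proves \eqref{b1}.

For \eqref{b2}, obtain the configuration at $p+\eta$ from the one at $p$ by opening each edge independently with probability $\eta/(1-p)$. Cutting a path at the newly opened edges and applying BK gives
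\[
\chi_{p+\eta}(\psi)\le\sum_{k\ge0}\chi_p(\psi)^{k+1}\Big(\frac{\eta}{1-p}\sum_{x\sim o}e^{\psi(x)}\Big)^k .
\]
So finiteness is an open condition on $p$. It holds at $p=0$ and fails at $p=1$.

For \eqref{b3}, let $y=\gamma x$ with $\gamma\in\Gamma$ and let $p<p_c(\psi)$. By the Harris inequality,
\[
\tau_p(x,y)^n\le\tau_p(x,\gamma^nx)\le\chi_p(\psi)e^{-n\psi(x,y)}.
\]
Let $n\to\infty$, and then use symmetry and left-continuity.

Finally, the Schur test with the function $e^{h/2}$ bounds the norm of the matrix $\tau_p$ on $\ell^2(V)$ by $\chi_p(h/2)$, which gives \eqref{b4}.
\end{proof}

\begin{lem}\label{lem:long}
Let $H$ be a subgraph of $G$ and $\psi$ a tilt. Suppose that
\[
\sum_y\pr_p(x\lra y\text{ in }H)e^{\psi(x,y)}\le X<\infty\qquad\text{for all }x\in H.
\]
Then for all $x\in H$ and $L\ge0$,
\[
\sum_y\pr_p\big(\text{$H$ has an open self-avoiding path of length $\ge L$ from $x$ to $y$}\big)e^{\psi(x,y)}\le Xe^{1-L/(eX)} .
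\]
\end{lem}
\begin{proof}
Let $k=\lfloor L/(eX)\rfloor$. We may assume that $k\ge1$. A path as in the statement can be cut at $k$ of its vertices in at least $(L/k)^k\ge(eX)^k$ ways. By BK, the expected number of tuples $(z_1,\dots,z_k,y)$ such that $x\lra z_1,\dots,z_k\lra y$ occur disjointly in $H$, counted with weight $e^{\psi(x,y)}$, is at most $X^{k+1}$. So the sum is at most $Xe^{-k}$.
\end{proof}

\begin{lem}\label{lem:witness}
Let $\cA=\cA_1\cup\dots\cup\cA_n$, where $\cA_i$ is the event that each edge of a finite walk $\pi_i$ has label below a prescribed positive bound. Let $F\ge0$ be a nonincreasing function of the labels. Then $\E[F\mid\cA]\le\max_i\E^{\pi_i}[F]$, where under $\pr^\pi$ the labels on $\pi$ are $0$ and the other labels are independent and uniform.
\end{lem}
\begin{proof}
Decompose according to the least $i$ for which $\cA_i$ occurs. Given $\cA_i$, the labels are independent, and the event that none of $\cA_1,\dots,\cA_{i-1}$ occurs is increasing in the labels. By the Harris inequality, conditioning on this event can only decrease the mean of $F$. Also $\E[F\mid\cA_i]\le\E^{\pi_i}[F]$.
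\end{proof}

When all clusters are light, let $\mu(x):=\w(x)/\w(C(x))$. This is a probability measure on each cluster, and it does not depend on the root. For a $\Gamma$-invariant function $\Phi(x,\omega)\ge0$, the TMTP applied to $F(x,y)=\E_p[\ind_{x\lra y}\,\mu(y)\Phi(x,\omega)]$ gives
\begin{equation}\label{eq:reroot}
\E_p\Phi(o,\omega)=\E_p\sum_{x\in C(o)}\mu(x)\Phi(x,\omega).
\end{equation}

\section{The critical exponent}\label{sec:exp}

\subsection{The maximal height}
For $t>0$ let $f_p(t):=\pr_p(o\lra\{h\ge t\})$.

\begin{lem}\label{lem:alpha}
For $p>0$ the limit $\alpha(p):=-\lim_{t\to\infty}t^{-1}\log f_p(t)$ exists, and $f_p(t)\le e^{-\alpha(p)t}$ for all $t>0$. If $\lambda>0$ and $p\le p_c(\lambda h)$, then $\alpha(p)\ge\lambda$.
\end{lem}
\begin{proof}
Let $A\subset\{h\ge s\}$ be finite. Apply \ref{R:KN} in a large ball, with an extra vertex $b$ joined to every vertex of height at least $s+t$ by an edge of probability one. Letting the ball grow gives $f_p(s+t)\ge\pr_p(o\lra A)f_p(t)$. Letting $A$ grow gives $f_p(s+t)\ge f_p(s)f_p(t)$, and the first assertion follows from Fekete's lemma.

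If $p<p_c(\lambda h)$, then $f_p(t)\le\chi_p(\lambda h)e^{-\lambda t}$, so $\alpha(p)\ge\lambda$ and $f_p(t)\le e^{-\lambda t}$. The last inequality extends to $p=p_c(\lambda h)$ by left-continuity.
\end{proof}

In particular $f_{p_t}(t)\le e^{-t/2}$. By \ref{R:timar}, all clusters are light at $p_t$.

\subsection{Weight versus height}
We first show that any set of weight $e^N$ has a fair chance of reaching height $N$ quickly.

\begin{lem}\label{lem:cap}
There are $c,L>0$ with the following property. Let $N\ge1$ be an integer, and let $A\subset\{-N\le h<N\}$ be a finite set with $\w(A)\ge e^N$. Then, with $\pr_{p_t}$-probability at least $c/N$, some open path of length at most $LN$ joins $A$ to $\{h\ge N\}$.
\end{lem}
\begin{proof}
By \ref{R:hut} we can fix $p\in(p_c,p_t)$, and it suffices to work at $p$. Every cluster is light, so it has a nonempty finite set of highest vertices. Choose one of them uniformly at random and call it the \textbf{peak}. The root is the peak of an infinite cluster with positive probability.

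By Lemma~\ref{lem:long} there is $c_1>0$ such that
\[
\E_p\sum_{x\in C(o)}e^{(h(x)+c_1\dist_\omega(o,x))/2}<\infty .
\]
Hence, for some $L_0$, the following event has probability $c_2>0$: the root is the peak of an infinite cluster, and $h(x)\le L_0-c_1\dist_\omega(o,x)$ for all $x\in C(o)$. Let $\ell:=\max_{x\sim o}h(x)$. On this event, follow an infinite geodesic of the cluster from $o$. For every integer $n\ge1$ we meet a vertex $x$ with $-n-\ell<h(x)\le-n$ and $\dist_\omega(o,x)\le L_1n$, where $L_1$ is a constant.

Choose an integer $j\in[-N,N)$ such that $A':=A\cap\{j\le h<j+1\}$ has weight at least $e^N/(2N)$. Put $n:=N-j\in[1,2N]$, so that $|A'|\ge e^{n-1}/(2N)$. Let every peak $z$ spread a unit of mass uniformly over the vertices $x$ with $n\le h(x,z)<n+\ell$ and $\dist_\omega(z,x)\le L_1n$, if there are any. The expected mass sent by $o$ is at least $c_2$. By the TMTP, every vertex receives expected mass at least $c_2e^{-n-\ell}$, so $A'$ receives expected mass at least $c/N$.

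Each cluster sends at most one unit. Therefore the number $R$ of clusters containing a path of length at most $2L_1N$ from $A'$ to $\{h\ge N\}$ satisfies $\E_pR\ge c/N$. With $q:=\pr_p(R\ge1)$, BK gives $\pr_p(R\ge k)\le q^k$. So $q/(1-q)\ge c/N$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:weight}
For all integers $N\ge1$ we have $\pr_{p_t}\big(\w(C(o))\ge2e^N\big)\le CN^2f_{p_t}(N)$.
\end{prop}
\begin{proof}
We omit the subscript $p_t$. By \eqref{eq:reroot},
\[
\E\mu\big(C(o)\cap\{h<-N\}\big)=\E\sum_{x,y\in C(o)}\mu(x)\mu(y)\ind_{h(x,y)<-N}=\E\mu\big(C(o)\cap\{h>N\}\big)\le f(N).
\]
So half of the weight of $C(o)$ lies below height $-N$ with probability at most $2f(N)$. It remains to bound the probability of
\[
\cE:=\big\{C(o)\subset\{h<N\},\ \w\big(C(o)\cap\{h\ge-N\}\big)\ge e^N\big\}.
\]

Call an oriented edge $uv$ \textbf{special} if, in $\omega\setminus\{uv\}$, the cluster of $o$ contains $u$ and misses $\{h\ge N\}$, while $v$ is joined to $\{h\ge N\}$ by an open path of length at most $LN$. This event is independent of the state of $uv$.

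Condition on $C(o)$ and suppose that $\cE$ holds. The edges with no endpoint in $C(o)$ are still independent with parameter $p_t$. Apply Lemma~\ref{lem:cap} to $A=C(o)\cap\{h\ge-N\}$ in a configuration that agrees with $\omega$ on these edges and is resampled on the others. Keep the part of the resulting path after its last visit to $C(o)$. This shows that a special edge exists with conditional probability at least $c/N$.

On the other hand, an open special edge lies on every open path from $o$ to $\{h\ge N\}$, and its presence implies that there is such a path. Follow one up to its first open special edge $uv$, and continue from $v$ by an open path of length at most $LN$. We see that there are at most $LN+1$ open special edges. Consequently
\[
\frac cN\pr(\cE)\le\sum_{uv}\pr(uv\text{ is special})=\frac1{p_t}\sum_{uv}\pr(uv\text{ is special and open})\le\frac{LN+1}{p_t}f(N).\qedhere
\]
\end{proof}

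\subsection{From a fractional moment to the susceptibility}

\begin{prop}\label{prop:AB}
Let $0<p<1$ and $1/2<s<1$. If $\E_p[\w(C(o))^s]<\infty$, then $\chi_p(sh)<\infty$.
\end{prop}
\begin{proof}
Put $\lambda:=1-s$, $W_x:=\sum_{y\in C(x)}e^{\lambda h(x,y)}$, and $W:=W_o$. Since $\chi_p(sh)=\chi_p(\lambda h)=\E W$, we must show that $\E W<\infty$.

\emph{Step 1: a fractional moment of $W$.} Let $Q:=\sum_{y\in C(o)}\mu(y)^\lambda$. For $x\in C(o)$ we have $W_x=Q\mu(x)^{-\lambda}$, and the weight of $C(o)$ relative to $x$ is $1/\mu(x)$. By \eqref{eq:reroot} and Jensen's inequality,
\[
\E W^s=\E\Big[Q^s\sum_{x\in C(o)}\mu(x)\big(\mu(x)^{-s}\big)^\lambda\Big]\le\E[Q^sQ^\lambda]=\E Q=\E[\w(C(o))^s]<\infty .
\]

\emph{Step 2: a differential inequality.} Place on each vertex $x$ an independent Poisson number of marks with mean $\delta e^{\lambda h(x)}$. The cluster of $o$ contains a mark with probability
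\[
M(\delta):=1-\E e^{-\delta W}\le\E(\delta W)^s\le C\delta^s,
\]
and the cluster of $v$ does so with probability $M(\delta e^{\lambda h(v)})$. The probability that $C(o)$ contains at least two marks is $M-\delta M'$.

Join a new vertex $g$ to each $x$ by one edge for every mark on $x$, and suppose that $C(o)$ contains two marks. Then no new edge separates $o$ from $g$. If no edge at all does, Menger's theorem gives edge-disjoint open paths from $o$ to two distinct marks. Otherwise, let $uv$ be the last separating edge on a path from $o$ to $g$. In $\omega\setminus\{uv\}$, the cluster of $o$ contains $u$ and no mark, and $v$ is joined to two distinct marks by edge-disjoint paths. We condition on this cluster and apply BK, which extends to the marks by binomial approximation. This gives
\begin{align*}
M-\delta M'&\le M^2+\frac1{1-p}\sum_{u}\sum_{v\sim u}\E\big[\ind_{o\lra u}\,e^{-\delta W}\big]M(\delta e^{\lambda h(v)})^2\\
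&\le C\delta^{2s}\Big(1+\sum_u\E\big[\ind_{o\lra u}\,e^{-\delta W}\big]e^{\beta h(u)}\Big),
\end{align*}
where $\beta:=2s\lambda$. Note that $\lambda\le\beta\le1-\lambda$.

Since $\beta\ge\lambda$, the terms with $h(u)\le0$ sum to at most $\E[We^{-\delta W}]=M'$. By the TMTP, the terms with $h(u)>0$ sum to
\[
\sum_{u:\,h(u)<0}\E\big[\ind_{o\lra u}\,e^{-\delta W_u}\big]e^{(1-\beta)h(u)}.
\]
This is also at most $M'$, because $W_u=e^{-\lambda h(u)}W\ge W$ for $u\in C(o)$ of negative height, and $1-\beta\ge\lambda$. Hence $M-\delta M'\le C\delta^{2s}(1+M')$.

\emph{Step 3: integration.} Let $\Psi:=M/\delta$. We have $M'\le\Psi$ by concavity, so
\[
-\Psi'\le C\delta^{2s-2}(1+\Psi).
\]
As $2s-2>-1$, the function $\log(1+\Psi)$ stays bounded when $\delta\downarrow0$. Its limit is $\log(1+\E W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The two upper bounds follow from Lemma~\ref{lem:alpha} and Proposition~\ref{prop:weight}. Suppose that $\alpha(p_t)>1/2$. Then Proposition~\ref{prop:weight} gives $\E_{p_t}[\w(C(o))^s]<\infty$ for some $s\in(1/2,1)$. By Proposition~\ref{prop:AB} and Lemma~\ref{lem:basic}\eqref{b1},
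\[
\chi_{p_t}(h/2)\le\chi_{p_t}(sh)<\infty,
\]
contradicting Lemma~\ref{lem:basic}\eqref{b2}. So $\alpha(p_t)=1/2$. This is the lower bound for the maximal weight, and it implies the one for the total weight.
\end{proof}

Combining $\alpha(p_t)=1/2$ with Lemma~\ref{lem:alpha}, we obtain
\begin{equation}\label{eq:vertical}
p_c(\lambda h)<p_t\qquad\text{for every }\lambda>1/2 .
\end{equation}

\section{Bridges}\label{sec:bridges}

Fix a nonzero tilt $\phi$ and write $\psi_\theta:=h/2+\theta\phi$. From now on $p\ge p_t/2$ and $|\theta|\le2$. Constants without subscripts are uniform over these ranges.

A \textbf{walk} is a finite path $(x_0,\dots,x_n)$ that may repeat vertices. It is a \textbf{weak bridge} if $\phi(x_0)\le\phi(x_i)\le\phi(x_n)$ for all $i$. It is a \textbf{bridge} if in addition $n\ge1$ and $\phi(x_i)>\phi(x_0)$ for all $i\ge1$. In both cases its \textbf{width} is $\phi(x_0,x_n)$. Consecutive bridges share no edges, and their concatenation is a bridge.

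Let $\kappa:=\max_{x\sim o}\phi(x)>0$. Fix an oriented edge with $\phi$-increment $\kappa$, and call its images under $\Gamma$ \textbf{straight steps}.

A \textbf{family} is a $\Gamma$-invariant set $\cP$ of walks. Let $\tau_p^\cP(x,y)$ be the probability that some walk in $\cP$ from $x$ to $y$ is open. The \textbf{mass} of $\cP$ is
\[
m_{p,\theta}(\cP):=\sum_y\tau_p^\cP(o,y)e^{\psi_\theta(y)} .
\]
Mass is subadditive in $\cP$. By the TMTP, reversing the walks of a family replaces $\theta$ by $-\theta$. We write $\cP\cQ$ for the family of concatenations, and $\cB$ for the family of all weak bridges.

A family is \textbf{homogeneous} if its walks have bounded length and all have the same $h$-increment $h(\cP)$ and the same $\phi$-increment $\phi(\cP)$. There are at most $d$ orbits of oriented edges. So a family of walks of length at most $L$ is a union of at most $(L+1)^d$ homogeneous families.

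\subsection{Padding and decomposition}
Let $\cZ$ be the $\Gamma$-orbit of a bridge $\zeta$, by default a straight step. To \textbf{pad} $\cP$ is to replace it by $\cZ^k\cP\cZ^k$.

\begin{lem}\label{lem:pad}
There is $C$, depending on $\zeta$, such that $m_{p,\theta}(\cZ^k\cP\cZ^k)\ge C^{-k}m_{p,\theta}(\cP)$ for every family $\cP$. If every $(x_0,\dots,x_n)\in\cP$ stays in $\{\phi(x_0)-s\le\phi\le\phi(x_n)+s\}$ and $k\phi(\cZ)>s$, then $\cZ^k\cP\cZ^k$ consists of bridges.
\end{lem}
\begin{proof}
Choose one walk of $\cZ^k$ from $o$ to some vertex $x$, and for each $y$ one walk of $\cZ^k$ from $y$ to some vertex $y'$. By the Harris inequality,
\[
\tau_p^{\cZ^k\cP\cZ^k}(o,y')\ge p^{2k|\zeta|}\tau_p^\cP(x,y),
\]
where $|\zeta|$ is the length of $\zeta$. The map $y\mapsto y'$ is at most $d^{k|\zeta|}$-to-one, and padding changes the increment of $\psi_\theta$ by $O(k)$. The second assertion is immediate from the definitions.
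\end{proof}

\begin{lem}\label{lem:HW}
If $m_{p,\theta}(\cB)$ and $m_{p,-\theta}(\cB)$ are finite, then $\chi_p(\psi_\theta)<\infty$.
\end{lem}
\begin{proof}
Let $b(t)$ be the mass of the weak bridges of width $t$ plus the mass of their reversals. By hypothesis $\Sigma:=\sum_{t\ge0}b(t)<\infty$.

Cut a self-avoiding path at a vertex where $\phi$ is maximal, and read each half starting from that vertex. Cut the half at its last minimum of $\phi$, cut what remains at its last maximum, and so on. The pieces are weak bridges or reversals of weak bridges. Their widths satisfy $t_1\ge0$ and $t_2>t_3>\dots>0$. By BK,
\[
\chi_p(\psi_\theta)\le\Big(\Sigma\prod_{t>0}(1+b(t))\Big)^2\le\Sigma^2e^{2\Sigma}.\qedhere
\]
\end{proof}

\subsection{Concatenation below $p_t$}

\begin{lem}\label{lem:glue}
For each $p<p_t$ there is $C_p$ such that, for all families $\cP_1,\dots,\cP_k$ of bridges of length at most $L$,
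\[
m_{p,\theta}(\cP_1\cdots\cP_k)\ge(C_pL)^{-2k}\prod_{i=1}^km_{p,\theta}(\cP_i).
\]
\end{lem}
\begin{proof}
First let $k=2$ and fix $x$. Let $Z$ count the vertices $z$ for which there are open walks from $o$ to $z$ in $\cP_1$ and from $z$ to $x$ in $\cP_2$. Then $\E Z=\sum_z\tau_p^{\cP_1}(o,z)\tau_p^{\cP_2}(z,x)$.

Let $\pi\in\cP_1\cP_2$ join $o$ to $x$. If $z$ is counted by $Z$, follow its two bridges away from $z$ until they first meet $\pi$. This gives two edge-disjoint open connections from $z$ to $\pi$, possibly trivial, that use no edge of $\pi$. By BK and Lemma~\ref{lem:basic}\eqref{b4},
\[
\E^\pi Z\le K:=(2L+1)^2\chi_p(h/2)^2 .
\]
Lemma~\ref{lem:witness}, applied to the event that a given vertex is counted, yields $\E Z^2\le K\E Z$. Hence $\pr(Z>0)\ge\E Z/K$. Summing over $x$ gives $m_{p,\theta}(\cP_1\cP_2)\ge m_{p,\theta}(\cP_1)m_{p,\theta}(\cP_2)/K$.

For general $k$, split the product into two halves and iterate. The logarithm $\Lambda(k)$ of the loss satisfies $\Lambda(1)=0$ and
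\[
\Lambda(k)\le\Lambda(\lfloor k/2\rfloor)+\Lambda(\lceil k/2\rceil)+2\log(C_pkL).
\]
So $\Lambda(k)\le2k\log(C_pL)+O(k)$.
\end{proof}

\begin{lem}\label{lem:efficient}
Suppose that $p<p_t$, $0<\theta<\theta'\le2$, and $\chi_p(\psi_\theta)=\infty$. Then there is a homogeneous family $\cP$ of bridges with $m_{p,\theta'}(\cP^k)\ge e^k$ for all $k\ge1$.
\end{lem}
\begin{proof}
We have $m_{p,-\theta}(\cB)\le\chi_p(h/2)<\infty$, so $m_{p,\theta}(\cB)=\infty$ by Lemma~\ref{lem:HW}. Hence there is $\eta>0$ such that, for infinitely many $j$, the self-avoiding weak bridges of width in $[j,j+1)$ have $m_{p,\theta'}$-mass at least $e^{\eta j}$. By Lemma~\ref{lem:long} with $\psi=h/2$, those of length greater than $C_pj$ have mass at most $1$. Discard them, pass to a homogeneous subfamily of largest mass, and pad by one straight step at each end. For large $j$ we obtain bridges of length $O(j)$ with mass at least $e^{\eta j/2}$. Now apply Lemma~\ref{lem:glue}.
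\end{proof}

\section{The maximum of the tilted critical value}\label{sec:tilt}

We prove Theorem~\ref{thm:tilt} by contradiction. Suppose that $p_c(h/2+\phi)=p_t$ for some tilt $\phi\ne0$. By Lemma~\ref{lem:basic}\eqref{b1}, the set of real $\theta$ with $p_c(\psi_\theta)=p_t$ is a symmetric interval. It is bounded, by Lemma~\ref{lem:basic}\eqref{b3} applied to an edge. After rescaling $\phi$, we may assume that
\begin{equation}\label{eq:hyp}
p_c(\psi_\theta)=p_t\ \text{ for }|\theta|<1,\qquad p_c(\psi_\theta)<p_t\ \text{ for }|\theta|>1 .
\end{equation}
Applying Lemma~\ref{lem:basic}\eqref{b3} to $\psi_{\pm\theta}$ and letting $\theta\uparrow1$, we get
\begin{equation}\label{eq:decay}
\tau_p(x,y)\le e^{-|\phi(x,y)|}\qquad\text{for all }p\le p_t .
\end{equation}
We will show that $\chi_{p_t}(h/2)<\infty$. Let $\eps\in(0,1/30]$, to be chosen at the end.

\subsection{Spacers}
The first step is to find bridges that are almost horizontal and almost as likely as \eqref{eq:hyp} permits. This is where Theorem~\ref{thm:exp} is used.

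\begin{lem}\label{lem:spacer}
There are $p_1<p_t$, $J_0>0$, and $C_\eps$ with the following property. For every sufficiently large multiple $J$ of $J_0$ there is a family $\cS$ of bridges of width $J$ and length at most $C_\eps J$ such that
\begin{enumerate}
\item $|h(x_0,x_i)|\le\eps J$ for every $(x_0,\dots,x_n)\in\cS$ and every $i$;
\item $m_{p_1,1+\eps}(\cS)\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:hyp} and Lemma~\ref{lem:efficient}, there are $p_0<p_t$ and a homogeneous family $\cP$ of bridges with $m_{p_0,1+\eps}(\cP^k)\ge e^k$ for all $k$. If $h(\cP)=0$, take $p_1=p_0$ and $\cS=\cP^i$ with $i$ large. Otherwise we cancel the height increment of $\cP$ by a nearly vertical family.

Let $\delta>0$ be small. By \eqref{eq:vertical}, there is $p_1\in[p_0,p_t)$ with $\chi_{p_1}((1/2+\delta)h)=\infty$. Since $\chi_{p_1}(h/2)<\infty$, for infinitely many $n\in\mathbb N$ the self-avoiding paths with $h$-increment in $[n,n+1)$ have $m_{p_1,0}$-mass at least $e^{-2\delta n}$. By Lemma~\ref{lem:long}, those of length greater than $C_{p_1}n$ have negligible mass. By BK, those containing two vertices whose $\phi$-values differ by at least $10\delta n$ have mass at most
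\[
2\chi_{p_1}(h/2)^2\chi_{p_1}(\psi_{1/2})e^{-5\delta n},
\]
which is also negligible, by \eqref{eq:hyp}.

Discard both classes and pass to a homogeneous subfamily of largest mass. Reverse it if necessary, so that its $h$-increment has sign opposite to that of $h(\cP)$. This does not change its $m_{p_1,0}$-mass. Then pad it by $O(\delta n)$ straight steps. By Lemmas~\ref{lem:pad} and~\ref{lem:glue}, for small $\delta$ and a suitable large $n$ we obtain a homogeneous family $\cQ$ of bridges with
\[
h(\cP)h(\cQ)<0,\qquad|h(\cQ)|\ge n/2,\qquad m_{p_1,0}(\cQ^l)\ge e^{-C\delta nl}\ \text{ for all }l\ge1 .
\]
Here $C$ does not depend on $\delta$. Fix $\delta$ so that also $4C\delta|h(\cP)|\le1$.

For large $k$, let $l:=\lfloor k|h(\cP)|/|h(\cQ)|\rfloor$ and $\cR:=\cP^k\cQ^l$. Then $m_{p_1,1+\eps}(\cQ^l)\ge m_{p_1,0}(\cQ^l)\ge e^{-k/2}$, and the walks of $\cR$ have length $O(k)$. By Lemma~\ref{lem:glue}, $m_{p_1,1+\eps}(\cR)\ge e^{k/3}$ for large $k$. A second application shows that, for large $k$, we have $m_{p_1,1+\eps}(\cR^i)\ge1$ for all $i$. Fix such a $k$, large enough that also
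\[
|h(\cR)|\le|h(\cQ)|\le\eps\phi(\cR)/2 .
\]
Take $J_0:=\phi(\cR)$ and $\cS:=\cR^i$ with $i$ large.
\end{proof}

\subsection{A bound that is uniform in $p$}
A \textbf{capped bridge} is a straight step, followed by a weak bridge, followed by a straight step. The constant in the next proposition does not depend on $p$, whereas that in Lemma~\ref{lem:glue} does.

\begin{prop}\label{prop:key}
There is $C_\eps$ such that the following holds for all $p\in[p_1,p_t)$ and all integers $j,L\ge2$. The family $\cW$ of capped bridges of length at most $L$ and width in $[j\kappa,(j+1)\kappa)$ satisfies
\[
m_{p,1-\eps}(\cW)\le C_\eps L^{15\eps}.
\]
\end{prop}
\begin{proof}
Take $\cS$ from Lemma~\ref{lem:spacer}, with $J$ specified below and $J\ge3\kappa+1$. Let $\cF_k$ consist of the concatenations in $\cW(\cS\cW)^{k-1}$, recorded together with their division into blocks. Call such a walk \textbf{admissible} if its $\cW$-blocks are $p$-open and its $\cS$-blocks are $p_1$-open. Let $t_k(x,y)$ be the probability that an admissible walk of $\cF_k$ joins $x$ to $y$. By \eqref{eq:hyp},
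\[
H_k:=\sum_xt_k(o,x)e^{\psi_{1-\eps}(x)}\le\chi_p(\psi_{1-\eps})<\infty\qquad\text{for all }k .
\]
We will show that $H_k$ would grow exponentially if $\cW$ had too much mass.

Fix $x$. Let $Z$ count the pairs $(u,y)$ for which there are a $p$-open walk in $\cW$ from $o$ to $u$, a $p_1$-open walk in $\cS$ from $u$ to $y$, and an admissible walk in $\cF_k$ from $y$ to $x$. Fix a walk $\pi=\pi_1\sigma\pi_2$ from $o$ to $x$ with $\pi_1\in\cW$, $\sigma\in\cS$, and $\pi_2\in\cF_k$. We claim that
\begin{equation}\label{eq:mult}
\pr^\pi(Z>K)\le1/2,\qquad\text{where }K:=C_\eps e^{3\eps J}.
\end{equation}

\emph{Step 1: the spacer is unlikely to be bypassed.} Let $\pi^-$ and $\pi^+$ be the sets of vertices of $\pi$ with $\phi<(j+1)\kappa$ and with $\phi\ge j\kappa+J$, respectively. Every other vertex of $\pi$ lies on $\sigma$. Let $D$ be the event that no $p$-open path avoiding the edges of $\pi$ joins $\pi^-$ to $\pi^+$.

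Each block of $\pi$ has at most $C_\eps(L+J)$ vertices, and each spacer advances $\phi$ by $J\ge1$. So \eqref{eq:decay} gives
\[
\pr^\pi(D^c)\le\sum_{v\in\pi^-}\sum_{z\in\pi^+}e^{-\phi(v,z)}\le C_\eps(L+J)^2e^{-J}.
\]
We choose $J\le3\log L+C_\eps$ so that this is at most $1/4$.

\emph{Step 2: few spacers can touch $\sigma$.} Let $Y$ be the set of vertices $v$ that are joined, by a $p_1$-open path avoiding the edges of $\pi$, to some $z\in\sigma$ with $|h(z,v)|\le2\eps J$. Then
\[
\E^\pi|Y|\le C_\eps Je^{\eps J}\chi_{p_1}(h/2).
\]
Since $p_1$ depends only on $\eps$, Markov's inequality gives $\pr^\pi(|Y|^2>K)\le1/4$ for a suitable constant in \eqref{eq:mult}.

\emph{Step 3: on $D$ we have $Z\le|Y|^2$.} Let $(u',y')$ be counted by $Z$, as witnessed by a walk $\pi_1'\sigma'\pi_2'$. This walk starts in $\pi^-$ and ends in $\pi^+$. On $D$ it must therefore visit a vertex of $\sigma$ with $(j+1)\kappa\le\phi<j\kappa+J$. Only $\sigma'$ enters this region, so $\sigma'$ meets $\sigma$.

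Moreover, $\sigma'$ lies in $\{j\kappa\le\phi<(j+1)\kappa+J\}$. Because the $\cW$-blocks are capped, every edge of $\pi_1$ and of $\pi_2$ has an endpoint outside this set. So $\sigma'$ uses none of these edges. Following $\sigma'$ from each of its ends until it first meets $\sigma$, we conclude that $u',y'\in Y$. This proves \eqref{eq:mult}.

Now apply Lemma~\ref{lem:witness} to $F=\ind_{Z>K}$ and to the event that a given pair is counted by $Z$. Together with the Harris inequality, this gives
\[
t_{k+1}(o,x)\ge\frac1K\E[Z\ind_{Z\le K}]\ge\frac{\E Z}{2K}\ge\frac1{2K}\sum_{u,y}\tau_p^\cW(o,u)\,\tau_{p_1}^\cS(u,y)\,t_k(y,x).
\]
Since $m_{p_1,1-\eps}(\cS)\ge e^{-2\eps J}$, summing over $x$ yields
\[
H_{k+1}\ge\frac{e^{-2\eps J}}{2K}\,m_{p,1-\eps}(\cW)\,H_k .
\]
The sequence $H_k$ is bounded and $H_1=m_{p,1-\eps}(\cW)$. Therefore $m_{p,1-\eps}(\cW)\le2Ke^{2\eps J}\le C_\eps L^{15\eps}$.
\end{proof}

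\subsection{Removing the restriction on length}

\begin{proof}[Proof of Theorem~\ref{thm:tilt}]
Fix $p\in[p_1,p_t)$. Below, $C$ is independent of $\eps$ and $p$, and $C_\eps$ is independent of $p$. For $j\ge1$ let
\[
X_j:=\sup_{H}\,\sup_{x\in H}\ \sum_y\pr_p(x\lra y\text{ in }H)e^{\psi_{1-\eps}(x,y)},
\]
where $H$ ranges over the slabs $\{s\le\phi\le s+j\kappa\}$. Then $1\le X_j\le\chi_p(\psi_{1-\eps})<\infty$.

Consider the family of walks of length at most $L$ on which $\phi$ varies by at most $j\kappa$. Padding it by $j+1$ straight steps at each end produces capped bridges of length at most $L+2j+2$. Their widths fall into at most $2j+1$ of the intervals in Proposition~\ref{prop:key}. By Lemma~\ref{lem:pad}, the family has $m_{p,1-\eps}$-mass at most $C_\eps C^jL^{15\eps}$. Take $L=2eX_j$ and bound the contribution of longer paths by Lemma~\ref{lem:long}. We get
\[
X_j\le X_j/e+C_\eps C^j(2eX_j)^{15\eps}.
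\]
As $15\eps\le1/2$, it follows that $X_j\le C_\eps C^j$, with new constants.

Let $\cB_j$ be the family of self-avoiding weak bridges of width in $[(j-1)\kappa,j\kappa)$, and now take
\[
L=eX_j(1+\log X_j)\le C_\eps C^j .
\]
By Lemma~\ref{lem:long}, the walks in $\cB_j$ of length at least $L$ have $m_{p,1-\eps}$-mass at most $1$. Cap the others by one straight step at each end and apply Proposition~\ref{prop:key}. This gives $m_{p,1-\eps}(\cB_j)\le C_\eps C^{15\eps j}$, and hence
\[
m_{p,0}(\cB)\le C_\eps\sum_{j\ge1}C^{15\eps j}e^{-(1-\eps)(j-1)\kappa}.
\]
Choose $\eps$ so small that the series converges. The bound does not depend on $p$, so by left-continuity it also holds at $p_t$. Lemma~\ref{lem:HW} now gives $\chi_{p_t}(h/2)<\infty$, contradicting Lemma~\ref{lem:basic}\eqref{b2}.
\end{proof}

\section{Strict monotonicity of the heaviness threshold}\label{sec:group}

Let $\Gamma\subseteq\Gamma'$ be closed and transitive, with heights $h$ and $h'$. If $h=h'$, the two groups have the same heavy sets and there is nothing to prove. So assume that $h\ne h'$. Then $\phi:=(h'-h)/2$ is a nonzero tilt for $\Gamma$, and $\psi_1=h'/2$. Families, bridges, and $p_t$ refer to $\Gamma$ and to this $\phi$.

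\begin{lem}\label{lem:flat}
The group $\Gamma$ is nonunimodular, and there is a bridge $\zeta$ with $h'$-increment zero.
\end{lem}
\begin{proof}
Let $O$ be an orbit of $\Gamma'_o$. Apply the TMTP of each group to the indicator of the set $\{(\gamma x,\gamma o):\gamma\in\Gamma',\,x\in O\}$. This gives
\[
\sum_{x\in O}e^{h(x)}=\sum_{x\in O}e^{h'(x)}.
\]
The function $h'$ is constant on $O$. Since $h\ne h'$, the function $h$ must be nonconstant on some such orbit. So $\Gamma$ is nonunimodular, and there is a walk $\rho$ with $h'$-increment zero and positive $\phi$-increment.

Let a \emph{unit} be a reversed straight step followed by enough translates of $\rho$ to make the total $\phi$-increment nonnegative. There is $s_0$ such that every concatenation $(x_0,\dots,x_n)$ of units stays in $\{\phi(x_0)-s_0\le\phi\le\phi(x_n)+s_0\}$. Choose $N$ with $N\kappa>s_0$. Let $\zeta$ consist of $N$ straight steps, then $2N$ units, then $N$ straight steps.
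\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
By Theorem~\ref{thm:tilt} there is $p\in[p_t/2,p_t)$ with $\chi_p(\psi_{1/2})=\infty$. Since $p_t\le p_h(G,\Gamma)$, it suffices to show that $p_h(G,\Gamma')\le p$. All masses below are $m_{p,1}$-masses, so they are taken with respect to $h'/2$.

Let $a_L$ be the mass of the walks of length at most $L$. By Lemma~\ref{lem:efficient},
\[
r:=\limsup_{L\to\infty}L^{-1}\log a_L\in(0,\infty).
\]
Let $L\to\infty$ along integers that realize this limit superior. The function $h'$ takes at most $(L+1)^d$ values on the ball of radius $L$. So there is $b$ such that the self-avoiding paths of length at most $L$ and $h'$-increment $b$ have mass $e^{rL-o(L)}$. This family is $\Gamma'$-invariant. By the TMTP for $\Gamma'$, the corresponding family with $h'$-increment $-b$ has the same mass.

We turn both families into bridges. Fix a small $\delta>0$. Call a self-avoiding path $(x_0,\dots,x_n)$ with $n\le L$ \emph{bad} if, for some $i$,
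\[
\phi(x_0,x_i)<-\kappa\delta L\qquad\text{or}\qquad\phi(x_i,x_n)<-\kappa\delta L .
\]
Cutting at $x_i$ splits a bad path into a part with negative $\phi$-increment and a part of length at most $(1-\delta)L$. The walks with negative $\phi$-increment have mass at most $\chi_p(h/2)<\infty$. By BK, the bad paths have mass at most
\[
2\chi_p(h/2)\,a_{(1-\delta)L}\le e^{(1-\delta)rL+o(L)},
\]
which is negligible.

Remove the bad paths from the two families, and pad each family by $O(\delta L)$ translates of the bridge $\zeta$ from Lemma~\ref{lem:flat}. For small $\delta$ and large $L$, Lemma~\ref{lem:pad} provides families $\cP_+$ and $\cP_-$ of bridges of length $O(L)$, with $h'$-increments $b$ and $-b$, each of mass at least $e^{rL/2}$. By Lemma~\ref{lem:glue}, we can fix $L$ so that
\[
m_{p,1}\big((\cP_+\cP_-)^k\big)\to\infty\qquad\text{as }k\to\infty .
\]

The walks of $(\cP_+\cP_-)^k$ that start at $o$ end at $h'=0$, so this mass is simply the expected number of endpoints reached. Along these walks $h'$ takes values in a finite set $I$ that does not depend on $k$. Hence the cluster of $o$ in the subgraph induced by $\{h'\in I\}$ has infinite expected size.

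The group $\{\gamma\in\Gamma:h'(\gamma o)=0\}$ acts on this subgraph with finitely many orbits, so the component of $o$ is quasi-transitive. By \ref{R:sharp}, its critical probability is at most $p$. Every infinite subset of $\{h'\in I\}$ is heavy for $\Gamma'$, and therefore $p_h(G,\Gamma')\le p$.
\end{proof}

\section{Questions and further directions}\label{sec:next}

\subsection{Finer critical behavior}
Theorem~\ref{thm:exp} determines the exponent but not the lower-order corrections.

\begin{ques}
Is $\pr_{p_t}(\w(C(o))\ge t)$ always of order $t^{-1/2}$, up to a power of $\log t$?
\end{ques}

Theorem~\ref{thm:tilt} gives no rate. For branching random walk the analogous maximum is quadratic.

\begin{ques}
For which pairs $(G,\Gamma)$ is $p_t-p_c(h/2+\theta\phi)$ of order $\theta^2$ as $\theta\to0$, for every nonzero tilt $\phi$?
\end{ques}

\subsection{Quasi-transitive groups}
We have treated only transitive actions. For quasi-transitive groups, Terlov and Tim\'ar \cite{TT25} suggest requiring that the ratio $\w_\Gamma/\w_{\Gamma'}$ be unbounded. We expect the present arguments to extend to that setting, with masses replaced by matrices indexed by the orbits, but we have not carried this out.

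\begin{thebibliography}{BLPS99}

\bibitem[AB87]{AB87} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem[AN84]{AN84} M. Aizenman and C. M. Newman, Tree graph inequalities and critical behavior in percolation models, \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem[AV08]{AV08} T. Antunovi\'c and I. Veseli\'c, Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs, \emph{J. Stat. Phys.} 130 (2008), 983--1009.

\bibitem[Bla26]{Bla26} A. Blanc-Renaudie, Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$, arXiv:2610.10502.

\bibitem[BLPS99]{BLPS99} I. Benjamini, R. Lyons, Y. Peres, and O. Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem[BS96]{BS96} I. Benjamini and O. Schramm, Percolation beyond $\mathbb Z^d$, many questions and a few answers, \emph{Electron. Comm. Probab.} 1 (1996), 71--82.

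\bibitem[Gou26]{Gou26} J.-B. Gou\'er\'e, On the proof of the Kozma--Nitzan conjecture, arXiv:2610.30063.

\bibitem[Gri99]{Gri99} G. Grimmett, \emph{Percolation}, second edition, Springer, 1999.

\bibitem[HP24]{HP24} T. Hutchcroft and M. Pan, Dimension jump at the uniqueness threshold for percolation in $\infty+d$ dimensions, arXiv:2412.15895.

\bibitem[HPS99]{HPS99} O. H\"aggstr\"om, Y. Peres, and R. H. Schonmann, Percolation on transitive graphs as a coalescent process: relentless merging followed by simultaneous uniqueness, in \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999, 69--90.

\bibitem[Hut19]{Hut19} T. Hutchcroft, Self-avoiding walk on nonunimodular transitive graphs, \emph{Ann. Probab.} 47 (2019), 2801--2829.

\bibitem[Hut20]{Hut20} T. Hutchcroft, Nonuniqueness and mean-field criticality for percolation on nonunimodular transitive graphs, \emph{J. Amer. Math. Soc.} 33 (2020), 1101--1165.

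\bibitem[HW62]{HW62} J. M. Hammersley and D. J. A. Welsh, Further results on the rate of convergence to the connective constant of the hypercubical lattice, \emph{Quart. J. Math.} 13 (1962), 108--110.

\bibitem[KN24]{KN24} G. Kozma and S. Nitzan, A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality, arXiv:2401.12397.

\bibitem[OAI26]{OAI26} OpenAI, Nonuniqueness of percolation on nonamenable quasi-transitive graphs, preprint, github.com/openai/math, 2026.

\bibitem[Tim06]{Tim06} \'A. Tim\'ar, Percolation on nonunimodular transitive graphs, \emph{Ann. Probab.} 34 (2006), 2344--2364.

\bibitem[TT25]{TT25} G. Terlov and \'A. Tim\'ar, Weighted-amenability and percolation, arXiv:2502.02560.

\end{thebibliography}
\end{document}
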